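\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An exact existence criterion for interaction energies with external potentials, and the kernels for which it holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shu gave a sufficient and almost necessary condition for an interaction energy with an external potential to have a minimizer. It applies to a class of strictly subharmonic interaction potentials, on the whole space or a half-space. We turn it into a necessary and sufficient condition. The domain may be any closed set, and the external potential may be any lower-semicontinuous function bounded from below, with no assumption at infinity. We also determine exactly which nonnegative decaying interaction potentials admit such a theorem: they are those which are subharmonic away from the origin for some symmetric L\'evy operator. For every other potential, existence or uniqueness fails for a smooth compactly supported external potential satisfying Shu's condition. Among anisotropic Coulomb potentials, only the linear images of the isotropic one are admissible.
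\end{abstract}

\section{Introduction}

We consider the problem of minimizing
\begin{equation}
E_{W,U}[\rho]=\frac12\int_{\R^d}\int_{\R^d}W(x-y)\rd\rho(y)\rd\rho(x)+\int_{\R^d}U\rd\rho
\end{equation}
over $\cM(D)$, the probability measures on a set $D\subset\R^d$. If $D$ is unbounded, the repulsion may push some of the mass to infinity. The question is when $U$ is strong enough to prevent this. Our standing assumptions are the following.
\begin{itemize}
\item[{\bf (W)}] $W:\R^d\to[0,\infty]$ is even, locally integrable and not identically zero. It is finite and continuous away from $0$, with $W(0)=\lim_{x\to0}W(x)$ and $\lim_{|x|\to\infty}W(x)=0$. For some constant $C$,
\begin{equation}\label{avg}
\frac1{|B(x;\epsilon)|}\int_{B(x;\epsilon)}W\rd y\le C(1+W(x)),\qquad x\in\R^d,\ 0<\epsilon<1.
\end{equation}
\item[{\bf (U)}] $D$ is closed, $U:\R^d\to\R\cup\{\infty\}$ is lower-semicontinuous and bounded from below, and $\inf_{\cM(D)}E_{W,U}<\infty$.
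\end{itemize}
For a nonzero $W\ge0$ vanishing at infinity, {\bf (W)} amounts to the assumptions (W0) and (W1) of \cite{Shu}.

By a measure we mean a finite positive Borel measure, and $|\mu|$ is its total mass. We write
\begin{equation}
I(\mu,\nu)=\int_{\R^d}W*\mu\rd\nu,\qquad I(\mu)=I(\mu,\mu),\qquad V[\mu]=W*\mu+U.
\end{equation}
A property holds \emph{quasi-everywhere} (q.e.) if it holds $\mu$-a.e.\ for every $\mu$ with $I(\mu)<\infty$. We call $W$ \emph{positive definite} if $I(h)\ge0$ for all real $h\in C_c^\infty(\R^d)$.

\subsection{Known conditions for the existence of minimizers}

For the Riesz potentials $|x|^{-s}$, Dragnev, Orive, Saff and Wielonsky \cite{DOSW} gave sufficient conditions for existence, and for non-existence, by comparing $U$ with the potential of a point charge. Zorii obtained necessary and sufficient conditions when $U=-W*\omega$ is itself a potential. They are expressed through the mass of the balayage or pseudo-balayage of $\omega$. See \cite{Z2,Z3} for Riesz potentials, and \cite{Z1} for kernels satisfying both Frostman's maximum principle and the domination principle.

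The result closest to ours is due to Shu. He calls $W$ \emph{essentially convex} if it is $C^2$ with $\Delta W>0$ away from $0$, and $W,\nabla W,\Delta W$ obey power bounds at $0$ and at infinity modelled on $|x|^{-s}$, $\max\{0,d-2\}<s<d$.

\begin{theorem}[{\cite[Theorem 1.15]{Shu}}]\label{thm_shu}
Let $W$ satisfy {\bf (W)} and be essentially convex. Let $U$ be continuous with a finite limit $U_\infty$ at infinity, and let $D$ be $\R^d$ or a half-space with curved boundary. Suppose that $\rho_\sharp\in\cM(D)$ is a compactly supported density, $W*\rho_\sharp$ is continuous, $\supp\rho_\sharp$ is the closure of an open set $S$ with Lebesgue-null boundary, and
\begin{equation}\label{shucond}
\sup_S V[\rho_\sharp]<U_\infty.
\end{equation}
Then $E_{W,U}$ has exactly one minimizer in $\cM(D)$, and its support is compact.
\end{theorem}

The converse is proved in \cite[Proposition 1.17]{Shu} only for minimizers with continuous potential, and it leaves out the case of equality in \eqref{shucond}. Shu also shows that the theorem is false for $|x|^{-s}$ with $0<s<d-2$ \cite[Theorem 1.20]{Shu}. This leaves two questions. What is the exact condition for general $U$ and $D$? For which $W$ does a condition of this type work? We answer both.

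\subsection{L\'evy-subharmonic potentials and the main results}

Put $\sD_zf(x)=f(x+z)+f(x-z)-2f(x)$. A (symmetric) \emph{L\'evy operator} is an operator
\begin{equation}\label{L}
Lf=\tr(A\nabla^2f)+\int_{\R^d\setminus\{0\}}\sD_zf\rd J(z),\qquad (A,J)\ne(0,0),
\end{equation}
where $A$ is a symmetric positive semidefinite matrix and $J$ is a positive, possibly infinite, measure with $\int\min\{1,|z|^2\}\rd J<\infty$.

\begin{definition}
A potential $W$ satisfying {\bf (W)} is \emph{L\'evy-subharmonic} if $LW\ge0$ on $\R^d\setminus\{0\}$ for some L\'evy operator $L$, in the sense that
\begin{equation}\label{LS}
\int_{\R^d}W\,Lf\rd x\ge0\qquad\text{for all }0\le f\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}
\end{definition}

Since $U$ need not have a limit, we replace $U_\infty$ by the least cost of dispersing a unit mass within $D$:
\begin{equation}\label{Ustar}
U_*:=\lim_{\epsilon\to0^+}\inf\Big\{\int U\rd\eta:\ \eta\in\cM(D),\ I(\eta)\le\epsilon\Big\}\in\R\cup\{\infty\},
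\end{equation}
where $\inf\emptyset=\infty$. Our first result is the exact criterion.

\begin{theorem}\label{thm_main}
Assume {\bf (W)}{\bf (U)}, and let $W$ be L\'evy-subharmonic. The following are equivalent.
\begin{itemize}
\item[(i)] $E_{W,U}$ has a minimizer in $\cM(D)$.
\item[(ii)] There exists $\rho_\sharp\in\cM(D)$ with $V[\rho_\sharp]\le U_*$ on $\supp\rho_\sharp$.
\item[(iii)] Every measure $\sigma$ on $\R^d$ with $V[\sigma]\ge U_*$ q.e.\ on $D$ has $|\sigma|\ge1$.
\end{itemize}
In this case the minimizer $\rho_\infty$ is unique, and
\begin{equation}\label{minmax}
\sup_{\supp\rho_\infty}V[\rho_\infty]=\min_{\rho\in\cM(D)}\ \sup_{\supp\rho}V[\rho].
\end{equation}
If some $\rho_\sharp\in\cM(D)$ satisfies $\sup_{\supp\rho_\sharp}V[\rho_\sharp]<\liminf_{x\in D,\,|x|\to\infty}U(x)$, then $\rho_\infty$ is compactly supported.
\end{theorem}

\begin{remark}\label{rmk_Ustar}
L\'evy-subharmonic potentials have $W(0)>0$, by Lemmas \ref{lem_moll} and \ref{lem_SPD}. Hence $I(\eta)\ge c\,\eta(B)^2$ for all balls $B$ of a fixed small radius, and measures with $I(\eta)\to0$ leave every compact set. This gives $U_*\ge\liminf_{x\in D,\,|x|\to\infty}U(x)$. If $U\to U_\infty$ and $D$ contains arbitrarily large balls, then uniform measures on large distant balls show that $U_*=U_\infty$. Thus Theorem \ref{thm_main}, with $L=\Delta$, contains Theorem \ref{thm_shu}.
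\end{remark}

Our second result says that the class of potentials cannot be enlarged, even for the weaker statement in Theorem \ref{thm_shu}.

\begin{theorem}\label{thm_conv}
Assume {\bf (W)}, and suppose that $W$ is not L\'evy-subharmonic. Then there exist $U\in C_c^\infty(\R^d)$ and a smooth $\rho_\sharp$ meeting all the requirements on $\rho_\sharp$ in Theorem \ref{thm_shu}, with $D=\R^d$, such that $E_{W,U}$ does not have exactly one minimizer in $\cM(\R^d)$.

If in addition $W$ is positive definite, then $U$ can be chosen so that $E_{W,U}$ has no minimizer, while $E_{W,\tilde U}$ has one for some $\tilde U\in C_c^\infty(\R^d)$ with $\tilde U\ge U$.
\end{theorem}

So under {\bf (W)}, \emph{the statement of Theorem \ref{thm_shu} is valid for $W$ if and only if $W$ is L\'evy-subharmonic, and it then holds in the exact form of Theorem \ref{thm_main}.}

\begin{remark}
Uniqueness has to enter the first part of Theorem \ref{thm_conv}. Indeed, if $W(0)=0$, a Dirac mass at a minimum point of $U$ is always a minimizer.

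The second part applies to $|x|^{-s}$ with $0<s<d-2$. It shows that deepening the external well on a compact set can destroy the minimizer. For these potentials, therefore, no condition which is preserved under such a deepening can be both necessary and sufficient. This excludes every test that bounds $V[\rho_\sharp]$ or $E_{W,U}[\rho_\sharp]$ from above in terms of $U_\infty$. We do not pursue criteria of other types for them; see \cite{Z2} for the case $U=-W*\omega$.
\end{remark}

\begin{remark}[Examples]
The choice $L=\Delta$ covers the essentially convex potentials. It also covers the Coulomb potential $|x|^{2-d}$, $d\ge3$, and its truncations $(|x|^{2-d}-1)_+$. The class is invariant under invertible linear changes of variables.

Nonlocal operators are needed as well. In $d=1$, let $Lf=f''+10\,\sD_1f$ and
\[
\hat W(\xi)=\big(1+4\pi^2\xi^2+20(1-\cos2\pi\xi)\big)^{-1}.
\]
Then $W$ is the resolvent density of a L\'evy process. It is nonnegative and continuous, it vanishes at infinity, and $LW=W\ge0$ away from $0$. If \eqref{LS} also held for $\mathrm{d}^2/\mathrm{d}x^2$, then Lemma \ref{lem_rep} and $1-\cos2t\le4(1-\cos t)$ would give $\hat W(1)\le\hat W(1/2)$, which is false.
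\end{remark}

\begin{remark}
Condition (iii) can be explicit. Let $W=|x|^{2-d}$ with $d\ge3$, let $D=\R^d$, and let $U$ be radial with $U_*<\infty$. Put $m=\sup_{r>0}r^{d-2}(U_*-U(r))_+$. Averaging over spheres shows that every $\sigma$ in (iii) has $|\sigma|\ge m$, and $\sigma=m\delta_0$ is admissible if $m<\infty$. So a minimizer exists if and only if $m\ge1$.
\end{remark}

As a complement, we describe the class at and below the Coulomb singularity.

\begin{proposition}\label{prop_coul}
Assume {\bf (W)} and $d\ge3$.
\begin{itemize}
\item[(a)] If $W(x)=o(|x|^{2-d})$ as $x\to0$, then $W$ is not L\'evy-subharmonic.
\item[(b)] If $W$ is homogeneous of degree $2-d$, then it is L\'evy-subharmonic if and only if $W(x)=(x\cdot Bx)^{(2-d)/2}$ for a positive definite matrix $B$.
\end{itemize}
\end{proposition}

\subsection{Sketch of proof}

The proof in \cite{Shu} maximizes a height functional. That yields inequalities only almost everywhere, which is why $D$ and $U$ are restricted there. We work with a minimizing sequence of the energy instead. If it loses mass, its limit $\sigma$ has $|\sigma|<1$ and $V[\sigma]\ge U_*$ q.e.\ on $D$. Then (ii) gives $W*\rho_\sharp\le W*\sigma$ $\rho_\sharp$-a.e. Frostman's maximum principle turns this into $|\sigma|\ge1$, a contradiction.

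For Theorem \ref{thm_conv} we reverse the chain. Uniqueness of minimizers forces positive definiteness, by a fixed point argument. Existence then forces the maximum principle. Finally, a separation argument produces a L\'evy operator from the maximum principle.

Several of the tools are classical. Comparing masses through potentials is the principle of positivity of mass (see \cite{Den,Z1}), and Ninomiya \cite{Nin} showed that the maximum principle implies positive definiteness. The maximum principle for convolution kernels was studied by Choquet \cite{Cho} and It\^o \cite{Ito}; see also \cite{DN} for subharmonic kernels. The link between maximum principles and the operators \eqref{L} is Courr\`ege's \cite{Cou}. Section \ref{sec_conv} and Lemma \ref{lem_mass} belong to this circle of ideas. We claim no priority for them, but we prove them in the form we need. The fixed point argument is modelled on the one for the convexity of Chebyshev sets \cite{Kle}.

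\subsection{Organization of the paper}

Section \ref{sec_conv} treats the maximum principle and strict convexity. Section \ref{sec_mass} contains the comparison of masses and the analysis of minimizing sequences. Theorems \ref{thm_main} and \ref{thm_conv} are proved in Section \ref{sec_main}, and Proposition \ref{prop_coul} in Section \ref{sec_coul}.

From now on {\bf (W)} is assumed. We fix a smooth, radially decreasing probability density $\phi$ which is positive exactly on $B(0;1)$. We set $\phi_\epsilon=\epsilon^{-d}\phi(\cdot/\epsilon)$ and $\mu_\epsilon=\mu*\phi_\epsilon$. We also fix a smooth, radially decreasing $\zeta$ with $\zeta=1$ on $B(0;1)$ and $\zeta=0$ outside $B(0;2)$, and set $\zeta_R=\zeta(\cdot/R)$. Note that $W$ is the sum of an integrable function and a function of arbitrarily small supremum norm. In particular,
\begin{equation}\label{spread}
\lim_{R\to\infty}\|W*\phi_R\|_\infty=0.
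\end{equation}

\section{Convexity of L\'evy-subharmonic potentials}\label{sec_conv}

The first two lemmas do not use subharmonicity. The first is the mollification argument of \cite{CS}.

\begin{lemma}\label{lem_moll}
For any measures $\mu,\nu$, both $I(\mu_\epsilon,\nu)$ and $I(\mu_\epsilon,\nu_\epsilon)$ tend to $I(\mu,\nu)\in[0,\infty]$ as $\epsilon\to0$. In particular, $I(\mu-\mu_\epsilon)\to0$ if $I(\mu)<\infty$.

If $W$ is positive definite, then $W(0)>0$, and $I$ is a finite positive semidefinite form on differences of measures with finite $I$. Hence the Cauchy--Schwarz inequality applies to it.
\end{lemma}

\begin{proof}
The function $\phi_\epsilon$ is an average of normalized indicators of balls. By \eqref{avg}, $W*\phi_\epsilon$ and $W*\phi_\epsilon*\phi_\epsilon$ are bounded by $C'(1+W)$ for $\epsilon<1$. They converge to $W$ at every point. The limits follow from dominated convergence if $I(\mu,\nu)<\infty$, and from Fatou's lemma otherwise.

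If $W$ is positive definite, this gives $2I(\mu,\nu)\le I(\mu)+I(\nu)$ for compactly supported measures, and then for all measures by monotone convergence. Taking Dirac masses gives $W\le W(0)$, so $W(0)>0$.
\end{proof}

\begin{lemma}\label{lem_pen}
Let $S$ be bounded and measurable, $g\in C(\R^d)$ and $\delta>0$. There is a bounded function $\gamma\ge0$, vanishing outside $S$, such that
\begin{equation}\label{pen}
\delta\gamma=(g-W*\gamma)_+\quad\text{a.e.\ on }S.
\end{equation}
The function $W*\gamma$ is continuous, and $W*\gamma\le g$ on $\supp\gamma$.
\end{lemma}

\begin{proof}
Convolution with $W$ is a compact operator on $L^2(S)$, because $W$ can be approximated in $L^1_{\rm loc}$ by bounded functions. Hence $\delta\|\gamma\|_2^2+I(\gamma)-2\int g\gamma$ is weakly sequentially lower-semicontinuous. It is coercive on $\{\gamma\in L^2(S):\gamma\ge0\}$, so it has a minimizer there. The minimizer satisfies $\delta\gamma+W*\gamma\ge g$ a.e.\ on $S$, with equality where $\gamma>0$. This is \eqref{pen}. It follows that $\gamma$ is bounded, so $W*\gamma$ is continuous. Finally, $W*\gamma<g$ a.e.\ on $\{\gamma>0\}$, which gives the last claim.
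\end{proof}

Let $\cX$ be the space of $C^2$ functions whose derivatives of order at most $2$ are integrable and vanish at infinity. We give it the norm of $W^{2,1}\cap W^{2,\infty}$, for which $C_c^\infty$ is dense. A L\'evy operator satisfies $\|Lh\|_p\le C\|h\|_{W^{2,p}}$ for $p=1,\infty$. Therefore
\begin{equation}
T(h):=\int_{\R^d}W\,Lh\rd x
\end{equation}
is continuous on $\cX$. It vanishes on odd functions. For $h\in\cX$, the function $W*h$ is $C^2$, vanishes at infinity, and satisfies
\begin{equation}\label{LT}
L(W*h)(x)=T\big(h(x+\cdot)\big).
\end{equation}

We will use one elementary observation twice. Let $u$ be continuous, vanish at infinity, and have a positive maximum. Let $x$ be a maximum point farthest from the origin. For $z\ne0$, one of the points $x\pm z$ is farther from the origin than $x$, so
\begin{equation}\label{far}
\sD_zu(x)<0\qquad\text{for all }z\ne0.
\end{equation}

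\begin{lemma}[Maximum principle]\label{lem_MP}
$W$ is L\'evy-subharmonic if and only if
\begin{equation}\label{MP}
\max_{\R^d}W*f=\max_{\supp f}W*f\qquad\text{for all nonzero }0\le f\in C_c^\infty(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
{\bf STEP 1}: from \eqref{LS} to \eqref{MP}.

Let $u=W*f$, and let $Z$ be the compact set of its maximum points. We claim that $Lu\ge0$ cannot hold on a bounded open set $O\supset Z$. If it did, \eqref{far} would force $J=0$, so that $\tr A>0$. Then for $t>0$ we would have $L(u+t|x|^2)>0$ in $O$, and the maximum of $u+t|x|^2$ over $\bar O$ would be attained on $\partial O$. Letting $t\to0$ gives a point of $Z$ on $\partial O$, which is impossible.

By \eqref{LS} and \eqref{LT}, $Lu\ge0$ outside $\supp f$. So $Z$ meets $\supp f$.

{\bf STEP 2}: from \eqref{MP} to \eqref{LS}.

Let $0\le f\in C_c^\infty(\R^d\setminus\{0\})$ be even. Then $u=W*f$ is even and smooth, and
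\[
G_f(r,\theta)=\frac{2(u(r\theta)-u(0))}{\min\{1,r^2\}}
\]
extends continuously to the compact space $Y=[0,\infty]\times S^{d-1}$. Its boundary values are $G_f(0,\theta)=\theta\cdot\nabla^2u(0)\theta$ and $G_f(\infty,\theta)=-2u(0)$. Since $0\notin\supp f$, \eqref{MP} gives $\max_YG_f\ge0$.

The functions $G_f$ thus form a convex cone in $C(Y)$ which is disjoint from the open cone of strictly negative functions. By the Hahn--Banach theorem, there is a probability measure $q$ on $Y$ with $\int G_f\rd q\ge0$ for all such $f$. Put $A=\int_{\{r=0\}}\theta\otimes\theta\rd q$. Let $J$ be the measure $q/\min\{1,r^2\}$ on $\{0<r<\infty\}$, which we identify with $\R^d\setminus\{0\}$. With $L$ given by the formula in \eqref{L}, we obtain
\[
\int W\,Lf\rd x=Lu(0)\ge2\,q(\{r=\infty\})\int Wf\rd x\ge0.
\]
If $(A,J)=(0,0)$, then $q(\{r=\infty\})=1$, and this inequality gives $W\equiv0$. So $L$ is a L\'evy operator. It satisfies \eqref{LS} for even $f$, and for general $f$ by taking the even part.
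\end{proof}

By mollification and uniform continuity of the potential, \eqref{MP} extends to bounded $f\ge0$ with compact support. Apply this to Lemma \ref{lem_pen} with $g=1$. For L\'evy-subharmonic $W$, every bounded measurable $S$ and every $\delta>0$, we get a bounded $\gamma\ge0$, vanishing outside $S$, with
\begin{equation}\label{equil}
W*\gamma\le1\ \text{ on }\R^d,\qquad W*\gamma+\delta\gamma=1\ \text{ a.e.\ on }S.
\end{equation}

The next formula takes the place of \cite[Lemma 2.1]{Shu}. It needs no growth bounds.

\begin{lemma}[Representation formula]\label{lem_rep}
Suppose \eqref{LS} holds. There exist $c\ge0$ and a positive, possibly infinite, measure $\tau$ on $\R^d\setminus\{0\}$, not both zero, such that $\int\min\{1,|z|^2\}\rd\tau<\infty$ and
\begin{equation}\label{rep}
L(W*h)=-ch+\frac12\int\sD_zh\rd\tau(z),\qquad h\in\cX.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LS}, the distribution $T$ is given on $\R^d\setminus\{0\}$ by a positive Radon measure $\tau$.

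{\bf STEP 1}: behavior at the origin.

Let $g\in C_c^\infty$ with $g(0)=0$ and $\nabla g(0)=0$. As $r\to0$, the functions $g\zeta_r$ are bounded in $W^{2,\infty}$ and tend to $0$ in $W^{2,1}$. So $L(g\zeta_r)$ is bounded in $L^\infty$ and tends to $0$ in $L^1$. Since $\int_{\{W>M\}}W\to0$ as $M\to\infty$, it follows that $T(g\zeta_r)\to0$. Hence $T(g)=\lim_{r\to0}\int g(1-\zeta_r)\rd\tau$. The choice $g=|x|^2\zeta$ gives $\int_{|z|\le1}|z|^2\rd\tau<\infty$. Consequently $T(g)=\int g\rd\tau$ for all such $g$.

{\bf STEP 2}: behavior at infinity.

We show that $T(\zeta_R)\le0$. For $t>0$ let $h_t(x)=\exp(-\sqrt{1+t^2|x|^2})$. Let $x_t$ be a maximum point of $W*h_t$, and put $k_t=h_t(x_t+\cdot)/h_t(x_t)$. Then $T(k_t)\le0$ by \eqref{LT}. Also $T((1-\zeta_R)k_t)\ge0$, by \eqref{LS} and truncation. Thus $T(\zeta_Rk_t)\le0$. The gradient and Hessian of $\ln k_t$ tend uniformly to $0$ as $t\to0$, and $k_t(0)=1$. So $\zeta_Rk_t\to\zeta_R$ in $\cX$, which proves the claim.

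It follows that $T(\zeta_R)=T(\zeta)+\int(\zeta_R-\zeta)\rd\tau$ increases to a limit $-c\le0$ as $R\to\infty$, and that $\tau$ has finite mass outside $B(0;1)$.

{\bf STEP 3}: conclusion.

For even $g\in C_c^\infty$, apply STEP 1 to $g-g(0)\zeta_R$ and let $R\to\infty$. This gives $T(g)=-cg(0)+\int(g-g(0))\rd\tau$. Now \eqref{rep} follows from \eqref{LT}, by taking even parts and using density. If $c$ and $\tau$ both vanished, then $L(W*\phi)=0$ on $\R^d$. This is ruled out by STEP 1 of Lemma \ref{lem_MP}.
\end{proof}

\begin{lemma}\label{lem_SPD}
A L\'evy-subharmonic $W$ is positive definite. Moreover, $I(\mu-\nu)>0$ for any distinct measures $\mu,\nu$ with $I(\mu),I(\nu)<\infty$.
\end{lemma}

\begin{proof}
Suppose $W$ is not positive definite. Then for some ball $B$, the compact self-adjoint operator $h\mapsto W*h$ on $L^2(B)$ has a negative eigenvalue. So $W*h=-2\delta h$ on $B$ for some $\delta>0$ and some real $h\ne0$. Since $W\ge0$, both parts $h_+$ and $h_-$ are nonzero. Take $\gamma$ from \eqref{equil} with $S=\{h>0\}$. Then $\gamma\ne0$, and
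\[
\int h_+=\int\gamma\,(W*h_++\delta h_+)=\int\gamma\,(W*h_--\delta h_+)<\int(W*\gamma)h_-\le\int h_-.
\]
The same argument for $-h$ gives the opposite strict inequality, a contradiction.

Now suppose $I(\mu-\nu)=0$, and put $h=\mu_\epsilon-\nu_\epsilon\in\cX$. By Cauchy--Schwarz,
\[
W*h(x)=I\big(\mu-\nu,\phi_\epsilon(x-\cdot)\big)=0\qquad\text{for every }x.
\]
So the right side of \eqref{rep} vanishes identically. If $h$ had a positive maximum, \eqref{far} would make it negative at some point. The same applies to $-h$. Hence $h=0$ for every $\epsilon$, and $\mu=\nu$.
\end{proof}

\section{Comparison and loss of mass}\label{sec_mass}

The following comparison replaces \cite[Lemma 4.1]{Shu}. It requires neither a density nor compact support.

\begin{lemma}[Comparison of masses]\label{lem_mass}
Let $W$ be L\'evy-subharmonic. Let $\rho\in\cM(\R^d)$ with $I(\rho)<\infty$, let $\sigma$ be a measure, and let $\kappa\ge0$. If $W*\rho+\kappa\le W*\sigma$ holds $\rho$-a.e., then
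\begin{equation}
|\sigma|\ge1+\frac{\kappa}{I(\rho)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be a compact set with $\rho(K)>0$ on which the assumed inequality holds everywhere. Let $\mu=\rho|_K$. Take $\gamma_n$ from \eqref{equil} with
\[
S_n=\{x:\dist(x,K)\le1/n\},\qquad\delta_n=n^{-d-1}.
\]
Choose $0\le g\in C_c^\infty$ with $W*g\ge1$ on $S_1$. Then $I(\gamma_n)\le|\gamma_n|\le I(g,\gamma_n)\le\int g$. Along a subsequence, $\gamma_n$ converges weakly to a measure $\gamma$ on $K$. By lower semicontinuity, $W*\gamma\le1$ on $\R^d$.

Integrating the identity in \eqref{equil} against $\mu_{1/n}$ gives
\[
|\mu|=I(\gamma_n,\mu_{1/n})+\delta_n\int\gamma_n\mu_{1/n}\rd x=I(\gamma_n,\mu_{1/n})+O(1/n).
\]
For fixed $\epsilon$ we have $I(\gamma_n,\mu_\epsilon)\to I(\gamma,\mu_\epsilon)$, because $W*\mu_\epsilon$ is continuous. Also, by Cauchy--Schwarz,
\[
|I(\gamma_n,\mu_{1/n}-\mu_\epsilon)|\le C\big(I(\mu_{1/n}-\mu)^{1/2}+I(\mu-\mu_\epsilon)^{1/2}\big).
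\]
Let $n\to\infty$ and then $\epsilon\to0$. Lemma \ref{lem_moll} gives $I(\gamma,\mu)=|\mu|=\rho(K)$. In particular, $\rho(K)^2\le I(\gamma)I(\mu)\le|\gamma|I(\rho)$. Since $\gamma$ is carried by $K$,
\[
\rho(K)+\kappa\frac{\rho(K)^2}{I(\rho)}\le\int(W*\rho+\kappa)\rd\gamma\le\int W*\sigma\rd\gamma=\int W*\gamma\rd\sigma\le|\sigma|.
\]
By inner regularity, we may let $\rho(K)\to1$.
\end{proof}

\begin{lemma}[Euler--Lagrange condition]\label{lem_EL}
Assume {\bf (U)}. Let $\rho$ minimize $E_{W,U}$ in $\cM(D)$, and put $C_0=\int V[\rho]\rd\rho$. Then $\sup_{\supp\rho}V[\rho]=C_0$, and
\begin{equation}\label{EL}
\int V[\rho]\rd\eta\ge C_0\quad\text{for all }\eta\in\cM(D)\text{ with }E_{W,U}[\eta]<\infty,\ I(\rho,\eta)<\infty.
\end{equation}
If $W$ is positive definite, then also $V[\rho]\ge C_0$ q.e.\ on $D$, and $C_0\le U_*$.
\end{lemma}

\begin{proof}
Differentiating $E_{W,U}[(1-t)\rho+t\eta]$ at $t=0$ gives \eqref{EL}. Let $N=D\cap\{V[\rho]<C_0\}$, and note that $U$ is bounded on $N$. If $\rho(N)>0$, the normalized restriction of $\rho$ to $N$ violates \eqref{EL}. So $V[\rho]\ge C_0$ $\rho$-a.e., and equality holds $\rho$-a.e.\ by the definition of $C_0$. Lower semicontinuity then gives $V[\rho]\le C_0$ on $\supp\rho$.

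If $W$ is positive definite, the condition $I(\rho,\eta)<\infty$ in \eqref{EL} is automatic. The same argument then shows that $\mu(N)=0$ whenever $I(\mu)<\infty$. Finally, if $U_*<\infty$, choose
\begin{equation}\label{eta}
\eta_n\in\cM(D),\qquad I(\eta_n)\to0,\qquad\int U\rd\eta_n\to U_*.
\end{equation}
Then $I(\rho,\eta_n)\to0$ by Cauchy--Schwarz, and \eqref{EL} gives $C_0\le U_*$.
\end{proof}

\begin{lemma}[Loss of mass]\label{lem_loss}
Assume {\bf (U)}, and let $W$ be positive definite. If $E_{W,U}$ has no minimizer in $\cM(D)$, then $U_*<\infty$, and there is a measure $\sigma$ on $D$ with $|\sigma|<1$ and $V[\sigma]\ge U_*$ q.e.\ on $D$.
\end{lemma}

\begin{proof}
Let $e=\inf_{\cM(D)}E_{W,U}$, and let $\rho_n$ be a minimizing sequence. Then $I(\rho_n)$ is bounded. We may assume that $\rho_n$ converges vaguely to a measure $\sigma$ on $D$ with $|\sigma|\le1$.

{\bf STEP 1}: no mass escapes through a low sublevel set of $U$.

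Fix a real number $\lambda<U_*$. We claim that
\begin{equation}\label{tight}
\lim_{R\to\infty}\sup_n\rho_n\big(\{U\le\lambda\}\setminus B(0;R)\big)=0.
\end{equation}
Otherwise there is $a>0$ for which we can choose, inductively, compact sets $K_j\subset D\cap\{U\le\lambda\}$ and indices $n_j$ with
\[
\rho_{n_j}(K_j)\ge a,\qquad\dist(K_j,K_i)\ge j\quad(i<j).
\]
Let $\nu_j$ be the normalized restriction of $\rho_{n_j}$ to $K_j$. Then $I(\nu_j)$ is bounded. Moreover, $\max_{i<j}I(\nu_i,\nu_j)\to0$, because $W$ vanishes at infinity. So the averages $\frac1N\sum_{j\le N}\nu_j$ have $I\to0$, while they are carried by $D\cap\{U\le\lambda\}$. This gives $U_*\le\lambda$, a contradiction.

{\bf STEP 2}: passage to the limit.

Both $I(\mu)$ and $\int\zeta_R(U-\lambda)\rd\mu$ are vaguely lower-semicontinuous in $\mu$, with the convention $0\cdot\infty=0$. By \eqref{tight}, the negative part of $(1-\zeta_R)(U-\lambda)$ has $\rho_n$-integral tending to $0$ as $R\to\infty$, uniformly in $n$. Letting $n\to\infty$ and then $R\to\infty$, we obtain
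\[
E_{W,U}[\sigma]+\lambda(1-|\sigma|)\le e\qquad\text{for all }\lambda<U_*.
\]
There is no minimizer, so $|\sigma|<1$. Hence $U_*<\infty$ and $F[\sigma]\le e$, where
\[
F[\mu]:=E_{W,U}[\mu]+U_*(1-|\mu|).
\]

{\bf STEP 3}: first variation.

Let $\mu$ be a measure on $D$ with $|\mu|\le1$ and $E_{W,U}[\mu]<\infty$. With $\eta_n$ as in \eqref{eta}, the probability measures $\mu+(1-|\mu|)\eta_n$ have energies tending to $F[\mu]$. So $F[\mu]\ge e\ge F[\sigma]$.

Suppose a nonzero measure $\eta$ with $I(\eta)<\infty$ is carried by $D\cap\{V[\sigma]<U_*\}$. Then $U$ is $\eta$-integrable. For small $t>0$ we have $|\sigma+t\eta|\le1$ and
\[
F[\sigma+t\eta]-F[\sigma]=t\int(V[\sigma]-U_*)\rd\eta+\frac{t^2}2I(\eta)<0.
\]
This contradiction shows that $V[\sigma]\ge U_*$ q.e.\ on $D$.
\end{proof}

\section{Proof of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_SPD}, $W$ is positive definite. Lemma \ref{lem_EL} shows that (i) implies (ii), with $\rho_\sharp$ the minimizer. Lemma \ref{lem_loss} shows that (iii) implies (i).

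Assume (ii). If $U_*<\infty$, then integrating $V[\rho_\sharp]\le U_*$ gives $E_{W,U}[\rho_\sharp]<\infty$. If $U_*=\infty$, every element of $\cM(D)$ satisfies (ii), and by {\bf (U)} we may choose one with finite energy. In both cases $I(\rho_\sharp)<\infty$, and $U$ is finite $\rho_\sharp$-a.e. For $\sigma$ as in (iii) we therefore have $W*\rho_\sharp\le W*\sigma$ $\rho_\sharp$-a.e. Lemma \ref{lem_mass} gives $|\sigma|\ge1$, which is (iii).

If $\rho_0$ and $\rho_1$ are minimizers, the energy of their midpoint is the minimal energy minus $\frac18I(\rho_0-\rho_1)$. So $\rho_0=\rho_1$ by Lemma \ref{lem_SPD}.

The left side of \eqref{minmax} is the constant $C_0$ of Lemma \ref{lem_EL}. Suppose some $\rho\in\cM(D)$ had $V[\rho]\le C_0-\kappa$ on its support, with $\kappa>0$. Then $E_{W,U}[\rho]<\infty$. Since $V[\rho_\infty]\ge C_0$ q.e.\ on $D$, we get $W*\rho+\kappa\le W*\rho_\infty$ $\rho$-a.e. Lemma \ref{lem_mass} would give $|\rho_\infty|>1$. This proves \eqref{minmax}.

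Finally, $U\le V[\rho_\infty]\le C_0\le\sup_{\supp\rho_\sharp}V[\rho_\sharp]$ on $\supp\rho_\infty$ for every $\rho_\sharp\in\cM(D)$. This gives the statement on compact support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
In STEPs 1 and 2 we assume that $W$ is positive definite. STEP 3 treats the remaining case.

{\bf STEP 1}: a smaller mass with a larger potential.

By Lemma \ref{lem_MP}, there are $0\le f\in C_c^\infty$ and $x_0$ such that $W*f\le1$ on $\supp f$ and $W*f(x_0)>1$. For small $r$, the probability density $\sigma_0=\phi_r(\cdot-x_0)$ has $I(f,\sigma_0)>1$. Take $\gamma$ from Lemma \ref{lem_pen} with $S=\supp f$ and $g=W*\sigma_0$. Integrating $W*\sigma_0\le W*\gamma+\delta\gamma$ against $f$ gives
\[
1<I(f,\sigma_0)\le(1+\delta\|f\|_\infty)|\gamma|.
\]
Hence $|\gamma|>1$ if $\delta$ is small. Fix $t\in(1,|\gamma|)$, and put $\omega=\gamma/|\gamma|$ and $\sigma=t\sigma_0/|\gamma|$. Then $|\sigma|<1=|\omega|$.

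On $\supp\omega$ we have $0<W*\omega\le t^{-1}W*\sigma$, where the positivity comes from $W(0)>0$. Both potentials are continuous. So for small $\epsilon$, the smooth density $\rho_\sharp=\omega_\epsilon$ satisfies
\begin{equation}\label{gap}
W*\rho_\sharp<W*\sigma\qquad\text{on }\supp\rho_\sharp.
\end{equation}
Its support is the closure of the open $\epsilon$-neighborhood of $\supp\omega$. The boundaries of these neighborhoods are disjoint for different $\epsilon$, so we may choose $\epsilon$ for which the boundary is Lebesgue-null.

{\bf STEP 2}: construction of $U$ and $\tilde U$.

Choose $\psi,\tilde\psi\in C_c^\infty$ with values in $[0,1]$ as follows. The function $\tilde\psi$ equals $1$ on $\supp\rho_\sharp$ and is supported in the open set $\{W*\rho_\sharp<W*\sigma\}$. The function $\psi$ equals $1$ on $\supp\tilde\psi\cup\supp\sigma$. Define
\[
U=-\psi\,(W*\sigma),\qquad\tilde U=-\tilde\psi\,(W*\rho_\sharp).
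\]
Then $U\le\tilde U$, and \eqref{gap} gives \eqref{shucond} with $U_\infty=0$. For every $\rho\in\cM(\R^d)$ with $I(\rho)<\infty$,
\begin{align*}
E_{W,\tilde U}[\rho]&\ge\tfrac12I(\rho)-I(\rho,\rho_\sharp)=E_{W,\tilde U}[\rho_\sharp]+\tfrac12I(\rho-\rho_\sharp),\\
E_{W,U}[\rho]&\ge\tfrac12I(\rho)-I(\rho,\sigma)=E_{W,U}[\sigma]+\tfrac12I(\rho-\sigma).
\end{align*}
By the first line, $\rho_\sharp$ minimizes $E_{W,\tilde U}$.

For $U$ we spread out the missing mass, as in \cite[Lemma 4.4]{Shu}. By \eqref{spread}, the probability measures $\sigma+(1-|\sigma|)\phi_R$ have energies tending to $E_{W,U}[\sigma]$. So by the second line, a minimizer $\rho$ of $E_{W,U}$ would satisfy $I(\rho-\sigma)=0$. For $b>0$ let $H=W*e^{-b|\cdot|}$. Cauchy--Schwarz gives $\int H\rd\rho=\int H\rd\sigma$. Since $e^{-b|x|}\le H(x)/H(0)\le e^{b|x|}$, it follows that
\[
\int e^{-b|x|}\rd\rho\le\int e^{b|x|}\rd\sigma.
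\]
The support of $\sigma$ is compact, so letting $b\to0$ gives $1\le|\sigma|$. This is false, and therefore $E_{W,U}$ has no minimizer.

{\bf STEP 3}: uniqueness forces positive definiteness.

Suppose that $E_{W,U}$ has exactly one minimizer for every $U\in C_c^\infty$ such that $V[\phi]<0$ on $\supp\phi$. We show that $W$ is positive definite. This settles the remaining case, with $\rho_\sharp=\phi$.

Let $\nu_1,\nu_2\in C_c^\infty$ be probability densities, and let $\nu=\frac12(\nu_1+\nu_2)$. Take $R>1$ such that both are supported in $B(0;R)$, and let $B=B(0;2R)$. Choose $g_1,g_2,\ldots\in C_c^\infty(B)$ with $|g_i|\le1$ whose span is dense in $C_0(B)$. For $N\ge1$ and $p\in Q=[-2N,2N]^N$, put
\[
U_p=-a\zeta_R+\sum_{i=1}^Np_ig_i,\qquad a=1+2N^2+\|W*\phi\|_\infty.
\]
Then $W*\phi+U_p\le-1$ on $\supp\phi$, so $E_{W,U_p}$ has a unique minimizer $\rho_p$. Testing \eqref{EL} with $\eta=\phi$ shows that its constant $C_0$ is at most $-1$. Hence $\supp\rho_p\subset\{U_p\le-1\}\subset B$.

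If $p_k\to p$, every weak limit point of $\rho_{p_k}$ minimizes $E_{W,U_p}$, by lower semicontinuity. So $p\mapsto\rho_p$ is weakly continuous. By Brouwer's fixed point theorem, there is $p\in Q$ with
\[
p_i=N\int g_i\rd(\rho_p-\nu),\qquad i=1,\dots,N.
\]
For this $p$, we use $E_{W,U_p}[\rho_p]\le\frac12(E_{W,U_p}[\nu_1]+E_{W,U_p}[\nu_2])$ together with $\int\zeta_R\rd(\rho_p-\nu)\le0$. This gives
\[
\frac12I(\rho_p)+N\sum_{i=1}^N\Big(\int g_i\rd(\rho_p-\nu)\Big)^2\le\frac14\big(I(\nu_1)+I(\nu_2)\big).
\]
As $N\to\infty$, these measures $\rho_p$ therefore converge to $\nu$ against each $g_i$. Since $\nu(B)=1$, they converge weakly. Lower semicontinuity gives $I(\nu)\le\frac12(I(\nu_1)+I(\nu_2))$, which means $I(\nu_1-\nu_2)\ge0$.

Every $h\in C_c^\infty$ with zero integral is a multiple of such a difference, so $I(h)\ge0$. For general $h$, apply this to $h-(\int h)\phi_R$ and let $R\to\infty$, using \eqref{spread}.
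\end{proof}

\section{Proof of the complementary result}\label{sec_coul}

\begin{proof}[Proof of Proposition \ref{prop_coul}]
Suppose \eqref{LS} holds, and take $c$ and $\tau$ from Lemma \ref{lem_rep}. By monotone convergence,
\begin{equation}\label{mlim}
-T(\zeta_r)=c+\int(1-\zeta_r)\rd\tau\longrightarrow m:=c+\tau(\R^d\setminus\{0\})\in(0,\infty]\qquad\text{as }r\to0.
\end{equation}

(a) For $r<1$, \eqref{LT} gives
\[
|T(\zeta_r)|\le C\|W*\zeta_r\|_{W^{2,\infty}}\le Cr^{-2}\sup_x\int_{B(x;2r)}W\rd y.
\]
For every $\epsilon>0$ we have $W\le\epsilon|x|^{2-d}+C_\epsilon$. So the right side is at most $C(\epsilon+C_\epsilon r^{d-2})$. Thus $T(\zeta_r)\to0$, which contradicts \eqref{mlim}.

(b) The potential $(x\cdot Bx)^{(2-d)/2}$ is annihilated by $\tr(B^{-1}\nabla^2)$ away from $0$, so it is L\'evy-subharmonic. Conversely, let $W$ be homogeneous of degree $2-d$ and satisfy \eqref{LS}. For $f\in C_c^\infty(\R^d)$, a change of variables gives
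\[
T\big(f(\cdot/r)\big)=\int_{\R^d}W\Big(\tr(A\nabla^2f)+r^2\int\sD_{z/r}f\rd J(z)\Big)\rd x.
\]
The second term in the bracket has $L^1$ and $L^\infty$ norms at most $C\int\min\{r^2,|z|^2\}\rd J$, which tends to $0$ as $r\to0$. Taking $f=\zeta$ shows that $m<\infty$. For general $f$, \eqref{rep} and dominated convergence then give
\begin{equation}\label{fund}
\int_{\R^d}W\tr(A\nabla^2f)\rd x=-mf(0).
\end{equation}

Suppose $Av=0$ for a unit vector $v$. Then $\tr(A\nabla^2)$ commutes with multiplication by functions of $x\cdot v$. Take $f=\zeta(x)e^{-n(x\cdot v)^2}$ in \eqref{fund}. As $n\to\infty$ the left side tends to $0$, while the right side equals $-m$. Hence $A$ is positive definite.

By \eqref{fund}, $W/m$ is a fundamental solution of $-\tr(A\nabla^2)$, and it vanishes at infinity. Liouville's theorem shows that $W$ is a positive multiple of $(x\cdot A^{-1}x)^{(2-d)/2}$.
\end{proof}

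\end{document}
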